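\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diag}{diag}

\title[Cloaking and local uniqueness in the inverse MA problem]
{Cloaking and Local Uniqueness for Rough Sources in the Inverse Monge--Amp\`ere Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlmann and Zimmermann showed that a nonnegative $L^1$ source in
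\[
\det D^2u=f\quad\text{in }\Omega\subset\R^n
\]
is determined by the boundary response to Dirichlet data of unbounded amplitude. We prove that unbounded amplitudes are necessary in every dimension $n\ge2$. The reason is an exact cloaking effect. Given any bound on the Dirichlet data, we construct a source of arbitrarily small mass and support which hides everything about a second, centered source except its mass. The cloak is smooth away from $n+1$ points. It can be chosen in $L^r$ for any $r<(n-1)/(n-2)$, and so for any finite $r$ in the plane. As a consequence, the sources that no bounded family of boundary values determines are dense among the nonnegative $L^1$ functions. In the opposite direction, we prove that in the plane every measurable source bounded between two positive constants is determined by arbitrarily small perturbations of one boundary value. For positive H\"older continuous sources, this local uniqueness holds in all dimensions.
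\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Dirichlet problem
\begin{equation}\label{eq:MA}
\begin{cases}
\det D^2u=f&\text{in }\Omega,\\
u=\varphi&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and ask whether an unknown source $f\ge0$ is determined by the boundary response to a \emph{bounded} family of boundary values $\varphi$. The most important case is that of local data, in which $\varphi$ stays in a small neighborhood of one background value.

The known uniqueness theorems for \eqref{eq:MA} are of two kinds. Those of \cite{LL,UZ1} use local data and require a positive source with some smoothness. Those of \cite{CG,UZ2} send the amplitude of $\varphi$ to infinity. By this method, Uhlmann and Zimmermann \cite{UZ2} recover every nonnegative $L^1$ source. They point out in \cite[Section~10.2]{UZ2} that their theorem leaves the local problem untouched. One might hope that large amplitudes are only a convenience of the proof.

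We show that they are not. An integrable source can shield a region from all boundary values below a prescribed size, so that local uniqueness fails around every background. We then show that in the plane two-sided pointwise bounds restore local uniqueness, with no continuity assumption on the source.

\subsection{Alexandrov solutions and boundary measurements}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded uniformly convex domain of class at least $C^{1,1}$. We use the framework of \cite{UZ2}. The Monge--Amp\`ere measure of a convex function $u$ is $\mu_u(A)=|\partial u(A)|$, where $|\cdot|$ denotes Lebesgue measure. For $0\le f\in L^1(\Omega)$ and $\varphi\in C(\partial\Omega)$, we write $u_{f,\varphi}$ for the unique convex function in $C(\overline\Omega)$ with measure $f\,dx$ and boundary value $\varphi$.

For $\varphi\in C^1(\partial\Omega)$, the measurement is the extremal boundary slope of $u=u_{f,\varphi}$,
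\[
q_u(x)=\inf\bigl\{a\in\R:\ u(z)\ge u(x)+(\nabla_\tau\varphi(x)+a\nu(x))\cdot(z-x)\ \ \forall z\in\overline\Omega\bigr\},
\]
where $x\in\partial\Omega$ and $\nu$ is the outward normal. The \emph{Cauchy data of amplitude at most $R$} are
\[
\cC_f^R=\bigl\{(\varphi,q_{u_{f,\varphi}}):\ \varphi\in C^1(\partial\Omega),\ \|\varphi\|_{L^\infty(\partial\Omega)}\le R\bigr\}.
\]
If $f$ is bounded and $\varphi\in C^{1,1}(\partial\Omega)$, then $q_u$ is the interior normal derivative of $u$; see \cite[Section~4.4]{UZ2}. In that case we denote it by $\Lambda_f^-(\varphi)$.

\subsection{Main results}

Set $r_n=(n-1)/(n-2)$ for $n\ge3$, and $r_2=\infty$. Our first theorem constructs a cloak $k$ that works simultaneously for all boundary values and all surrounding sources below a given size.

\begin{theorem}[Cloaking]\label{thm:cloak}
Let $B\Subset\Omega$ be an open ball with center $x_0$, and let $R>0$, $0<\eps\le1$, and $1\le r<r_n$. There exist a nonnegative $k\in L^r(\Omega)$, a ball $B'\subset B$ centered at $x_0$, and $m>0$ with the following properties.
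\begin{enumerate}[(i)]
\item The function $k$ has compact support in $B$, vanishes on $B'$, is smooth away from $n+1$ points, and satisfies $\|k\|_{L^1}=\eps$.
\item Let $f_0,g_1,g_2\in L^1(\Omega)$ be nonnegative. Suppose that $f_0=0$ in $B$, that $\|f_0\|_{L^1}\le R$, that $g_1=g_2=0$ outside $B'$, and that
\[
\int g_1\,dx=\int g_2\,dx\le m,\qquad \int(x-x_0)g_j\,dx=0\quad(j=1,2).
\]
Put $f_j=f_0+k+g_j$. Then
\[
u_{f_1,\varphi}=u_{f_2,\varphi}\quad\text{on }\overline\Omega\setminus B
\]
for every $\varphi\in C(\partial\Omega)$ with $\|\varphi\|_{L^\infty}\le R$. In particular, $\cC^R_{f_1}=\cC^R_{f_2}$.
\end{enumerate}
\end{theorem}

The two sources therefore cannot be distinguished even by observing the solutions everywhere outside $B$. Since the cloak is small in $L^1$, infinitely many cloaks fit into one source. This shows that the condition $t_k^\omega\to\infty$ in \cite[Theorem~1.2]{UZ2} cannot be replaced by any finite bound, even one that depends on the source.

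\begin{theorem}[Necessity of unbounded amplitudes]\label{thm:dense}
Every nonnegative function in $L^1(\Omega)$ is an $L^1$ limit of nonnegative sources $f$ with the following property. For each $R>0$ there is a nonnegative $\widetilde f\ne f$ such that $\widetilde f-f\in C_c^\infty(\Omega)$ and $\cC^R_{\widetilde f}=\cC_f^R$.
\end{theorem}

For the positive results, suppose that $\partial\Omega$ is smooth and fix $\varphi_0\in C^\infty(\partial\Omega)$. We say that bounded sources $f_1,f_2$ have \emph{the same local data at $\varphi_0$} if for each $h\in C^\infty(\partial\Omega)$ there is $t_h>0$ such that
\begin{equation}\label{eq:local}
\Lambda_{f_1}^-(\varphi_0+th)=\Lambda_{f_2}^-(\varphi_0+th)\qquad\text{for }0\le t<t_h.
\end{equation}
This holds whenever the two maps agree on a $C^\infty$ neighborhood of $\varphi_0$.

\begin{theorem}[Local uniqueness for measurable sources in the plane]\label{thm:plane}
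Let $\Omega\subset\R^2$ be smooth, bounded, and uniformly convex. Let $f_1,f_2$ be measurable with $0<c_0\le f_j\le C_0<\infty$. If $f_1$ and $f_2$ have the same local data at some $\varphi_0\in C^\infty(\partial\Omega)$, then $f_1=f_2$ almost everywhere.
\end{theorem}

In the plane, then, local data determine sources with $f,1/f\in L^\infty$, but they do not determine nonnegative sources in $L^r$ for any finite $r$. We complete the picture with a short consequence of \cite{UZ2} and the Schauder theory of \cite{TW}.

\begin{theorem}[Local uniqueness for H\"older sources]\label{thm:holder}
Let $\Omega\subset\R^n$, $n\ge2$, be smooth, bounded, and uniformly convex, and let $f_1,f_2\in C^{0,\alpha}(\overline\Omega)$, $0<\alpha<1$, be positive on $\overline\Omega$. If they have the same local data at some $\varphi_0\in C^\infty(\partial\Omega)$, then $f_1=f_2$.
\end{theorem}

\subsection{Relation to earlier work}

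C\^arstea and Ghosh \cite{CG} introduced the large-amplitude method for smooth positive sources, and \cite{UZ2} extended it to $L^1$. With local data, Liimatainen and Lin \cite{LL} recovered smooth positive planar sources with prescribed boundary jets. Uhlmann and Zimmermann \cite{UZ1} treated positive H\"older sources in the plane and real-analytic sources in higher dimensions. The linear result needed to extend their reduction to smooth sources is the smooth anisotropic Calder\'on theorem recently announced in \cite{OAI}; we do not use it. We know of no earlier counterexample to uniqueness for \eqref{eq:MA} from an open set of boundary values, and of no earlier local uniqueness theorem for discontinuous sources.

Cloaking for the conductivity equation goes back to Greenleaf, Lassas, and Uhlmann \cite{GLU}, and its limits in the plane were studied in \cite{ALP2}. Those cloaks come from singular changes of variables in a linear equation. Our mechanism is different, since the unknown is a scalar and a whole open set of nonlinear solutions has to be controlled. It is closer to the $Y$--$\Delta$ transformation of resistor networks \cite{CIM}. Solutions with polyhedral structure generated by point masses appear, for other purposes, in \cite{Mooney}. The successive cuts in Section~\ref{sec:reduction} resemble the degeneration of Brenier maps to Knothe maps \cite{CGS}.

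Theorem~\ref{thm:plane} is a Monge--Amp\`ere counterpart of the Astala--P\"aiv\"arinta theorem \cite{AP}, and its proof uses the anisotropic version \cite{ALP}. The partial Legendre transform is a classical tool for the planar equation \cite{Schulz}, and it was applied to the linearized equation in \cite{WZ}. The idea of removing the diffeomorphism gauge by means of coordinate functions that solve the linearized equation is taken from \cite{UZ1,LL}.

\subsection{Strategy of the proofs}

Suppose that a solution agrees with an affine function on the boundary of a simplex $\Delta$, and that $\partial u(\Delta)$ is a translate of a multiple of the polar simplex. The inside of $\Delta$ then interacts with the outside only through its $n+1$ vertices. Any $n+1$ values at the vertices are the values of an affine function, and adding an affine function does not change the equation. Hence the inside can be exchanged without affecting the outside.

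The difficulty is to force this configuration with an absolutely continuous source, and to do so for all boundary values at once. We place mass in thin double cusps whose tips are the vertices of $\Delta$. Each cusp makes the Legendre transform of $u$ exactly affine on one side of a hyperplane. The divergence theorem shows that the $n+1$ hyperplanes belong to the same level set. This works for all solutions close to one model function. To bring an arbitrary solution close to the model, we surround the cusps by masses at $n+2$ widely separated scales. These cut the set of slopes first to a box, then to a cross-polytope, and finally to the shape of the model.

In Theorem~\ref{thm:plane}, the linearized coefficient $\operatorname{cof}D^2u$ need not be bounded, so the usual linearization is unavailable. After a partial Legendre transform, however, the difference of two solutions satisfies a uniformly elliptic equation in divergence form. Its coefficients converge by Lebesgue's differentiation theorem. This leads to a Calder\'on problem with an $L^\infty$ conductivity on a rough domain that is determined by the data.

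\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:simplex} constructs the cusps, and Section~\ref{sec:reduction} reduces arbitrary solutions to the model. Theorems~\ref{thm:cloak} and~\ref{thm:dense} are proved in Section~\ref{sec:nonuniq}. Section~\ref{sec:plane} develops the planar linearization, and Section~\ref{sec:uniq} proves Theorems~\ref{thm:plane} and~\ref{thm:holder}. Section~\ref{sec:scope} states what remains open.

\section{Notation and convex-analytic preliminaries}\label{sec:prelim}

We write $B_\varrho$ for the open ball of radius $\varrho$ about the origin and $e_j$ for the standard basis vectors. A convex body is a compact convex set with nonempty interior. We use the following standard facts; see \cite[Chapter~2 and Appendix~A]{Figalli} and \cite[Sections~2 and~3]{UZ2}.

\begin{enumerate}[(M1)]
\item The slopes that support a convex function at two distinct points form a null set. If $u$ is convex and continuous on a convex body $K$, then $u^*(p)=\max_{x\in K}(p\cdot x-u(x))$ is Lipschitz. For almost every $p$ the maximizer is unique and equals $\nabla u^*(p)$. Moreover, $\mu_u(A)=|\{\nabla u^*\in A\}|$ for Borel sets $A\subset\inte K$.
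\item We have $\mu_{tu}=t^n\mu_u$ for $t>0$ and $\mu_{u+v}\ge\mu_u$ for convex $v$, with equality for affine $v$. The function $\tau^{-1}u(\tau\,\cdot)$ has the same subgradients as $u$, and its measure is the image of $\mu_u$ under $x\mapsto x/\tau$.
\item If convex functions converge locally uniformly, then their measures converge weakly, and limits of subgradients are subgradients of the limit.
\item If $\mu_u\le\mu_v$ in $\Omega$ and $u\ge v$ on $\partial\Omega$, then $u\ge v$. The solution $u_{f,\varphi}$ depends continuously on $f\in L^1$ in the uniform norm, and
\[
\|u_{f,\varphi}\|_{L^\infty}\le\|\varphi\|_{L^\infty}+C_\Omega\|f\|_{L^1}^{1/n}.
\]
\end{enumerate}

\begin{lemma}[Prescribed subgradient image]\label{lem:second}
Let $D$ be a convex body, and let $U,\widetilde U\colon\R^n\to\R$ be convex functions all of whose subgradients lie in $D$. If $\mu_U=\mu_{\widetilde U}$ and this measure has total mass $|D|$, then $U-\widetilde U$ is constant.
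\end{lemma}

\begin{proof}
The subgradients of $U$ fill almost all of $D$. Hence its Legendre transform $U^*$ is finite on $\inte D$ and infinite outside $D$, and $\nabla U^*$ pushes Lebesgue measure on $D$ forward to $\mu_U$. The same holds for $\widetilde U$. A gradient of a convex function that pushes a given finite absolutely continuous measure to a given measure is unique almost everywhere \cite{McCann}. Thus $U^*-\widetilde U^*$ is constant on $\inte D$, and taking Legendre transforms proves the claim.
\end{proof}

\section{Rigidity on the boundary of a simplex}\label{sec:simplex}

In this section we construct a source which forces every solution near a model function to be affine on the boundary of a simplex. We then show that the inside of the simplex can be exchanged.

\subsection{The cusps and the model}

Let $v_0,\dots,v_n$ be unit vectors with $v_i\cdot v_j=-1/n$ for $i\ne j$, so that $\sum_iv_i=0$. Let $\Delta$ be their convex hull, and put
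\[
\gamma(p)=\max_iv_i\cdot p,\qquad P=\{\gamma\le1\}=-n\Delta,\qquad |x|_\Delta=\max_{p\in P}p\cdot x.
\]
Then $\Delta=\{|x|_\Delta\le1\}$, $|x|_\Delta\le n|x|$, and $p\cdot x\le\gamma(p)|x|_\Delta$.

Fix $1\le r<r_n$. Since $r>(n-1)(r-1)$, we can choose $a\ge1$ with
\begin{equation}\label{eq:a}
ar\ge(a+2)(n-1)(r-1).
\end{equation}
Choose $\chi\in C_c^\infty((\frac12,\frac32))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac34,\frac54]$. For $0<\delta<1/n$ set
\[
b(s)=\chi(s)|s-1|^a,\qquad\omega_\delta(s)=\delta|s-1|^{a+2},
\]
and define the double cusps
\[
K_i=\bigl\{sv_i+\xi:\ 0<|s-1|\le\tfrac12,\ \xi\perp v_i,\ |\xi|\le\omega_\delta(s)\bigr\}.
\]
We write $K_i^-$ and $K_i^+$ for the parts with $s<1$ and $s>1$. Then $K_i^-\subset\inte\Delta$ and $K_i^+\subset\inte(2\Delta)\setminus\Delta$.

Let $\xi\mapsto\eta(|\xi|)$ be a smooth probability density with compact support in the open unit ball of $\R^{n-1}$. Define $k_\delta=\sum_ik_{\delta,i}$, where $k_{\delta,i}=0$ outside $K_i$ and
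\[
k_{\delta,i}(sv_i+\xi)=b(s)\,\omega_\delta(s)^{1-n}\,\eta\bigl(|\xi|/\omega_\delta(s)\bigr)\quad\text{on }K_i.
\]
Thus each cusp has mass $b(s)$ per unit length. The function $k_\delta$ is smooth away from the $v_i$. It lies in $L^r$ by \eqref{eq:a}, because $\int k_{\delta,i}^r\,dx=C\int b^r\omega_\delta^{(n-1)(1-r)}\,ds$. By symmetry,
\begin{equation}\label{eq:bary}
\int_\Delta x\,k_\delta(x)\,dx=0.
\end{equation}

The model is the convex Lipschitz function
\[
W(x)=G(|x|_\Delta),\qquad G(1)=0,\qquad G'(s)=\Bigl(\frac{n+1}{|P|}\int_0^sb\Bigr)^{1/n}.
\]
For $x\ne0$, the set $\partial W(x)$ is $G'(|x|_\Delta)$ times a face of $P$. This face is a facet exactly when $x$ lies on one of the rays $\R_+v_i$. It follows that $\mu_W$ is carried by these rays, and that the segment $[s_1,s_2]v_i$ has mass
\[
\frac{|P|}{n+1}\bigl(G'(s_2)^n-G'(s_1)^n\bigr)=\int_{s_1}^{s_2}b.
\]
Hence $k_\delta\,dx$ has the same total mass as $\mu_W$ and converges weakly to it as $\delta\to0$. Finally, $G'$ is continuous and nondecreasing, vanishes on $[0,\frac12]$, and increases strictly near $1$. Therefore
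\begin{equation}\label{eq:G}
G'(1)>0,\qquad G(2)>G'(1),\qquad G(0)>-\tfrac12G'(1).
\end{equation}

\subsection{The rigidity statement}

\begin{proposition}[Rigidity]\label{prop:rigid}
There is $\delta_0\in(0,1/n)$ with the following property. Let $0<\delta\le\delta_0$, and let $g\in L^1$ be nonnegative, vanish outside $\frac12\Delta$, and satisfy $\int xg\,dx=0$. Let $u$ be convex on $4\Delta$ with
\[
|u-W|\le\delta_0\quad\text{on }4\Delta,\qquad \mu_u=(k_\delta+g)\,dx\quad\text{in }\inte(4\Delta).
\]
Let $\ell$ be the affine function that agrees with $u$ at $v_0,\dots,v_n$, and define $\lambda>0$ by $\lambda^n|P|=\int_\Delta(k_\delta+g)\,dx$. Then:
\begin{enumerate}[(i)]
\item $u-\ell\ge\lambda(|x|_\Delta-1)$ on $2\Delta$, with equality on $\partial\Delta$;
\item almost every $p\in\lambda P$ is a subgradient of $u-\ell$ at a point of $\inte\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
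\emph{Step 1: Normalization.} Since $W(v_i)=0$, we have $|\ell|\le C\delta_0$ on $4\Delta$. Replace $u$ by $u-\ell$, so that $u(v_i)=0$ and $|u-W|\le C\delta_0$. Then $u$ has a Lipschitz constant $L_0$ on $3\Delta$ that is independent of $\delta_0$.

Let $c_i^-\le c_i^+$ be the left and right derivatives of $s\mapsto u(sv_i)$ at $s=1$. For now we define
\[
\lambda=\min_ic_i^-;
\]
Step 4 shows that this is the number in the statement. As $\delta_0\to0$, the $c_i^\pm$ tend to $G'(1)$, uniformly in $u$. By \eqref{eq:G}, for small $\delta_0$ we therefore have
\begin{equation}\label{eq:open}
\lambda>0,\qquad u>\lambda\ \text{ on }\partial(2\Delta),\qquad u\ge-\lambda/2\ \text{ on }\tfrac12\Delta.
\end{equation}
Put $u^*(p)=\max_{x\in2\Delta}(p\cdot x-u(x))$. Testing with the vertices gives $u^*\ge\gamma$.

\smallskip
\emph{Step 2: Subgradients on the cusps.} We claim that, if $\delta_0$ is small, then
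\begin{equation}\label{eq:pin}
p\in\partial u(K_i^+)\ \Longrightarrow\ v_i\cdot p>c_i^+,\qquad\quad
p\in\partial u(K_i^-)\ \Longrightarrow\ u^*(p)<c_i^-.
\end{equation}
Fix $i$ and a sign, and write $v=v_i$, $d=\pm v_i$, and $c=\pm c_i^\pm$. By convexity,
\[
\phi(\tau):=u(v+\tau d)-c\tau\ge0\qquad\text{for }0<\tau\le\tfrac12.
\]
Fix such a $\tau$ and put $\omega=\delta\tau^{a+2}$. Let $x=v+\tau'd+\xi\in K_i^\pm$ with $\tau/4\le\tau'\le\tau/2$, and let $p\in\partial u(x)$. Then $|\xi|\le\omega$, $|p|\le L_0$, and $u(x)\ge c\tau'-L_0\omega$. Applying the subgradient inequality at the points $v+\tau d$ and $v$ gives
\[
(\tau-\tau')(d\cdot p-c)\le\phi(\tau)+2L_0\omega,\qquad \tau'(d\cdot p-c)\ge-2L_0\omega.
\]
Thus $d\cdot p$ is confined to a fixed interval of length $(2\phi(\tau)+12L_0\omega)/\tau$. The other components of $p$ are bounded by $L_0$. The volume of all these subgradients is at least the mass of this part of the cusp, so
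\[
\int_{\tau/4}^{\tau/2}s^a\,ds\le(2L_0)^{n-1}\,\frac{2\phi(\tau)+12L_0\omega}{\tau}.
\]
Hence $\phi(\tau)\ge(c_1-6L_0\delta)\tau^{a+2}$, where $c_1>0$ depends only on $n$, $a$, and $L_0$. If $8L_0\delta_0<c_1$, this gives $\phi(\tau)>2L_0\omega$.

Now let $x=sv_i+\xi=v+\tau d+\xi$ be any point of $K_i^\pm$, and let $p\in\partial u(x)$. Then
\[
u^*(p)=p\cdot x-u(x)\le v\cdot p+\tau(d\cdot p-c)-\phi(\tau)+2L_0\omega
<v_i\cdot p+(s-1)(v_i\cdot p-c_i^\pm).
\]
Since $u^*(p)\ge v_i\cdot p$, the last term is positive. For $s>1$ this says $v_i\cdot p>c_i^+$. For $s<1$ it says $v_i\cdot p<c_i^-$, and then
\[
u^*(p)<s\,v_i\cdot p+(1-s)c_i^-<c_i^-.
\]
This proves \eqref{eq:pin}.

\smallskip
\emph{Step 3: Slopes in $\lambda P$ are attained inside $\Delta$.} Set
\[
E=\partial u(\inte\Delta),\qquad S=\{u^*\le\lambda\}\subset\lambda P.
\]
If $p\in\lambda P$ and $x\in\partial(2\Delta)$, then \eqref{eq:open} gives
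\[
p\cdot x-u(x)<2\gamma(p)-\lambda\le\gamma(p)\le u^*(p).
\]
So every $p\in\lambda P$ is a subgradient at a point of $\inte(2\Delta)$. Since $\mu_u$ is carried by $\frac12\Delta\cup\bigcup_iK_i$, this point lies in that set for almost every $p$. It cannot lie in $K_i^+$, by \eqref{eq:pin} and the inequality $v_i\cdot p\le\lambda\le c_i^+$. Thus $\lambda P\subset E$ up to a null set.

\smallskip
\emph{Step 4: Balancing the levels.} The function $(\lambda-u^*)_+$ is Lipschitz with compact support, and its gradient is $-\mathbf 1_S\nabla u^*$ almost everywhere. Hence $\int_S\nabla u^*\,dp=0$. By (M1) and \eqref{eq:bary},
\[
\int_E\nabla u^*\,dp=\int_\Delta x\,(k_\delta+g)\,dx=0.
\]
Since $S\subset E$ up to a null set, we obtain
\begin{equation}\label{eq:balance}
\int_{E\setminus S}\nabla u^*\,dp=0.
\end{equation}

Choose $i_0$ with $c_{i_0}^-=\lambda$. For almost every $p\in E\setminus S$, the point $x=\nabla u^*(p)$ lies in $\frac12\Delta\cup\bigcup_iK_i^-$. If $x\in\frac12\Delta$, then \eqref{eq:open} gives
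\[
\gamma(p)\le u^*(p)\le\tfrac12\gamma(p)+\tfrac12\lambda.
\]
This forces $\gamma(p)\le\lambda$ and then $u^*(p)\le\lambda$, contrary to $p\notin S$. By \eqref{eq:pin}, $x\notin K_{i_0}^-$. Hence $x\in K_i^-$ for some $i\ne i_0$, and
\[
v_{i_0}\cdot x\le-\frac1{2n}+\frac\delta4<0.
\]
Together with \eqref{eq:balance}, this yields $|E\setminus S|=0$.

We have shown that $\lambda P\subset E\subset S\subset\lambda P$ up to null sets. This gives (ii) and $\lambda^n|P|=\mu_u(\Delta)$. Since $S$ is closed, $S=\lambda P$. Thus $u(x)\ge p\cdot x-\lambda$ for all $p\in\lambda P$ and $x\in2\Delta$, which is the inequality in (i). Equality holds on $\partial\Delta$, because $u\le0$ on $\Delta$ by convexity.
\end{proof}

\subsection{Exchanging the inside}

\begin{lemma}[Exchange]\label{lem:exchange}
Let $O\supset2\Delta$ be open and convex. Let $u_1,u_2$ be convex on $O$, with absolutely continuous Monge--Amp\`ere measures. Suppose that they satisfy (i) and (ii) of Proposition~\ref{prop:rigid} with affine functions $\ell_1,\ell_2$ and with the same $\lambda$. Then
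\[
\widetilde u=\begin{cases}u_2-\ell_2+\ell_1&\text{on }\Delta,\\ u_1&\text{on }O\setminus\Delta\end{cases}
\]
is convex. Its measure equals $\mu_{u_2}$ on $\Delta$ and $\mu_{u_1}$ on $O\setminus\Delta$.
\end{lemma}

\begin{proof}
We may assume $\ell_1=\ell_2=0$. By (i), $\widetilde u$ is continuous, and the convex function $\lambda(|x|_\Delta-1)$ touches it from below along $\partial\Delta$. So $\widetilde u$ has a local supporting affine function at every point of $O$, and is therefore convex.

The statement about the measure is clear away from $\partial\Delta$. It remains to show that $|\partial\widetilde u(\partial\Delta)|=0$. By (ii), almost every slope in $\lambda P$ supports $\widetilde u$ at a point of $\inte\Delta$. By (M1), the slopes in $\lambda P\cap\partial\widetilde u(\partial\Delta)$ thus form a null set.

Let $p\in\partial\widetilde u(x)$ with $x\in\partial\Delta$ and $\gamma(p)>\lambda$. Testing at the vertices gives $p\cdot x\ge\gamma(p)$. For $z\in\Delta$ it follows that
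\[
p\cdot(z-x)\le\gamma(p)(|z|_\Delta-1)\le\lambda(|z|_\Delta-1)\le u_1(z).
\]
Outside $\Delta$ we have $p\cdot(z-x)\le\widetilde u(z)=u_1(z)$. Hence $p\in\partial u_1(\partial\Delta)$, which is a null set.
\end{proof}

\section{Reduction of arbitrary solutions to the model}\label{sec:reduction}

Proposition~\ref{prop:rigid} concerns solutions close to $W$. We now add mass at larger scales, so that every solution with a given Lipschitz bound looks like $W$ at the smallest scale. The first step is a lemma on convex bodies.

\begin{lemma}[Cutting to a box]\label{lem:box}
Given $L,M>0$, there is $\kappa\in(0,\frac12)$ with the following property. Let $D_1\subset\overline B_L$ be a convex body of volume $M$. For $j=1,\dots,n$, let
\[
D_{j+1}=D_j\cap\{a_j\le p_j\le b_j\},
\]
where $a_j,b_j$ are chosen so that $|D_{j+1}|=\kappa|D_j|$ and the two removed pieces have equal volume. Then $D_{n+1}=\prod_j[a_j,b_j]$.
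\end{lemma}

\begin{proof}
The function $\psi(p)=\dist(p,\partial D_1)$ is concave on $D_1$. Put $d_j=\max_{D_j}\psi$. The volume of a convex body is at most its inradius times its surface area, so $d_1\ge d_*$ for some $d_*=d_*(n,L,M)>0$.

Let $\alpha=1-2^{-1/n}$, and choose $q\in D_j$ with $\psi(q)=d_j$. The convex set $\alpha q+(1-\alpha)D_j\subset D_j$ has volume $|D_j|/2$. It is thus not contained in either removed piece, and so it meets $D_{j+1}$. On this set $\psi\ge\alpha d_j$. We conclude that $d_{n+1}\ge\alpha^nd_*$.

Next put $\Theta(s)=|D_j\cap\{p_j\le s\}|/|D_j|$. By the Brunn--Minkowski inequality, $\Theta^{1/n}$ is concave where it is positive. We have
\[
\Theta(a_j)=\frac{1-\kappa}2,\qquad \Theta(b_j)=\frac{1+\kappa}2\le\frac34,\qquad \Theta(L)=1.
\]
Comparing the slopes of $\Theta^{1/n}$ on $[a_j,b_j]$ and on $[b_j,L]$ gives $b_j-a_j\le C_nL\kappa$. Choose $\kappa$ so that $\sqrt n\,C_nL\kappa<\alpha^nd_*$. The box $\prod_j[a_j,b_j]$ then contains a point of $D_1$ whose distance from $\partial D_1$ exceeds the diameter of the box. Hence the box lies in $D_1$.
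\end{proof}

\begin{proposition}[Reduction to the model]\label{prop:reduction}
Let $L,M>0$. There exist $\beta,\tau,m>0$, $\delta\in(0,\delta_0]$, and a nonnegative function $k$ with compact support in $B_1$ and $\int k\,dx=M$, such that $4\tau\Delta\subset B_1$ and the following hold.
\begin{enumerate}[(i)]
\item The difference $k-(\beta/\tau)^nk_\delta(\cdot/\tau)$ is smooth and vanishes on $4\tau\Delta$.
\item Let $g\ge0$ vanish outside $\frac\tau2\Delta$, with $\int g\,dx\le m$. Let $u$ be convex and $L$-Lipschitz on $B_1$, with $\mu_u=(k+g)\,dx$. Then there is an affine function $\ell$ such that
\[
\bigl|(\beta\tau)^{-1}u(\tau x)-\ell(x)-W(x)\bigr|\le\delta_0\quad\text{on }4\Delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The measures at each scale.} Let $\kappa$ be as in Lemma~\ref{lem:box}, and put $N=n+2$. Set $M_j=\kappa^{j-1}M$ for $1\le j\le n+1$. Let $Q=\{p:\sum_j|p_j|\le t\}$, where $t>0$ is so small that
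\begin{equation}\label{eq:t}
2t\le M_{n+1}(2L)^{1-n}\qquad\text{and}\qquad M_N:=|Q|<M_{n+1}.
\end{equation}
Put $M_{N+1}=0$. Writing $[x]$ for the unit mass at $x$, define
\[
\nu_j=\frac{M_j-M_{j+1}}2\bigl([e_j]+[-e_j]\bigr)\quad(1\le j\le n),\qquad
\nu_{n+1}=\frac{M_{n+1}-M_N}{2^n}\sum_{\sigma\in\{\pm1\}^n}[\sigma].
\]
For the last scale, choose $\beta>0$ so that $\beta W$ has Lipschitz constant less than $t/\sqrt n$. Then choose $A$ so large that
\[
V(x)=\max\bigl\{t\max_j|x_j|,\ \beta W(x)+A\bigr\}
\]
equals $\beta W+A$ on $5\Delta$. Outside a compact set, $V$ is the support function of $Q$. Hence all subgradients of $V$ lie in $Q$, and $\nu_N:=\mu_V$ has compact support and mass $M_N$. We can write $\nu_N=\beta^n\mu_W+\nu'$, where $\nu'\ge0$ vanishes on $\inte(5\Delta)$.

\smallskip
\emph{Step 2: The source.} For small $\theta>0$, let $\eta_\theta$ be a nonnegative mollifier supported in $B_\theta$. Put
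\[
\nu_j^\theta=\nu_j*\eta_\theta\quad(j<N),\qquad \nu_N^\theta=\beta^nk_\theta+\nu'*\eta_\theta,\qquad
k^\theta(x)=\sum_{j=1}^N\theta^{-jn}\nu_j^\theta(\theta^{-j}x).
\]
Each $\nu_j^\theta$ has mass $M_j-M_{j+1}$ and converges weakly to $\nu_j$, with supports in a fixed ball. For $j<N$ it vanishes on $B_{1/2}$. We take
\[
k=k^\theta,\qquad \tau=\theta^N,\qquad \delta=m=\theta.
\]
For small $\theta$, all assertions except (ii) are then clear.

\smallskip
\emph{Step 3: Simultaneous blow-up.} Suppose that (ii) fails along a sequence $\theta\to0$, for functions $u^\theta$. Consider
\[
u_j^\theta(x)=\theta^{-j}\bigl(u^\theta(\theta^jx)-u^\theta(0)\bigr),\qquad0\le j\le N.
\]
These functions are $L$-Lipschitz. Along a subsequence they converge locally uniformly to convex functions $U_j$, defined on $B_1$ for $j=0$ and on $\R^n$ otherwise. At the $j$-th scale, the terms of $k^\theta$ with smaller index escape to infinity, and those with larger index concentrate at the origin. The mass of $g$ tends to zero. By (M2) and (M3),
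\[
\mu_{U_0}=M_1[0],\qquad \mu_{U_j}=\nu_j+M_{j+1}[0]\quad(1\le j\le N).
\]
In particular, $D_j:=\partial U_{j-1}(0)\subset\overline B_L$ is a convex body of volume $M_j$ for $1\le j\le N$.

If $U_j$ is differentiable at $x$, then $\nabla U_j(x)$ is a limit of elements of
\[
\partial u_j^\theta(x)=\partial u_{j-1}^\theta(\theta x).
\]
By (M3), $\nabla U_j(x)\in D_j$. Since $D_j$ is closed and convex, all subgradients of $U_j$ lie in $D_j$. The total mass of $\mu_{U_j}$ is $M_j=|D_j|$. By Lemma~\ref{lem:second}, $U_j$ is therefore determined up to a constant by $D_j$.

\smallskip
\emph{Step 4: Identification of the limits.} For a convex function $\psi$ on $\R^n$, the function
\[
x\mapsto\max_{p\in D_j}\bigl(p\cdot x-\psi(p)\bigr)
\]
has all its subgradients in $D_j$. Its measure is the image under $\nabla\psi$ of Lebesgue measure on $D_j$, and its subdifferential at the origin is the set of minimizers of $\psi$ on $D_j$.

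For $j\le n$, take $\psi(p)=\max\{a_j-p_j,\,0,\,p_j-b_j\}$, with $a_j,b_j$ as in Lemma~\ref{lem:box}. The resulting measure is $\nu_j+M_{j+1}[0]$. By Step 3,
\[
D_{j+1}=D_j\cap\{a_j\le p_j\le b_j\}.
\]
Lemma~\ref{lem:box} now shows that $D_{n+1}$ is a box. Let $z$ be its center. Its volume is $M_{n+1}$ and its sides are at most $2L$, so by \eqref{eq:t} each side is at least $2t$. Hence $z+Q\subset D_{n+1}$.

For $j=n+1$, take $\psi(p)=(\sum_i|p_i-z_i|-t)_+$. By the reflection symmetries of the box, the resulting measure is $\nu_{n+1}+M_N[0]$. Therefore $D_N=z+Q$.

A last application of Lemma~\ref{lem:second} gives $U_N(x)=V(x)+z\cdot x+\text{const}$. Thus $u_N^\theta$ converges uniformly on $4\Delta$ to $\beta W$ plus an affine function. This contradicts the failure of (ii).
\end{proof}

\section{Proof of the nonuniqueness theorems}\label{sec:nonuniq}

\begin{proof}[Proof of Theorem~\ref{thm:cloak}]
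The change of variables $u\mapsto\varrho^{-1}u(x_0+\varrho\,\cdot)$ preserves slopes and masses and multiplies boundary values by $\varrho^{-1}$. After adjusting $R$, we may therefore assume that $B=B_1$.

Consider all sources of mass at most $R+2$ and all boundary values with $\|\varphi\|_{L^\infty}\le R$. By (M4), the corresponding solutions are uniformly bounded. Being convex, they have a common Lipschitz constant $L$ on $B_1\Subset\Omega$. Apply Proposition~\ref{prop:reduction} with this $L$ and with $M=\eps$. We may assume $m\le1$. Let $B'$ be a ball about the origin contained in $\frac\tau4\Delta$. Assertion (i) of the theorem follows from the properties of $k_\delta$.

Let $f_1,f_2,\varphi$ be as in (ii), and put $u_j=u_{f_j,\varphi}$. By Proposition~\ref{prop:reduction}, the functions $(\beta\tau)^{-1}u_j(\tau\,\cdot)$ satisfy the hypotheses of Proposition~\ref{prop:rigid} after subtraction of affine functions. The number $\lambda$ is the same for both, because $g_1$ and $g_2$ have the same mass.

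Lemma~\ref{lem:exchange} therefore yields a convex function $\widetilde u$ that equals $u_1$ outside $\tau\Delta$. Its measure is $f_2\,dx$ on $\tau\Delta$ and $f_1\,dx=f_2\,dx$ elsewhere, and its boundary value is $\varphi$. By uniqueness for the Dirichlet problem, $\widetilde u=u_2$. Hence $u_1=u_2$ outside $\tau\Delta\subset B$. A local supporting plane of a convex function is a global one, so also $q_{u_1}=q_{u_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $0\le f_*\in L^1(\Omega)$ and $0<\eps\le1$. Choose disjoint balls $B^i\Subset\Omega$, $i\ge1$, whose union $O$ satisfies $\int_Of_*\,dx\le\eps$. Apply Theorem~\ref{thm:cloak} in $B^i$, with mass $2^{-i}\eps$ and with
\[
R_i=i+\|f_*\|_{L^1}+2.
\]
Let $k^i$ be the resulting cloak. Let $g^i\ge0$ be a nonzero smooth radial function, compactly supported in the hidden ball, whose mass is admissible in the theorem and at most $2^{-i}\eps$. Put
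\[
f=f_*\mathbf 1_{\Omega\setminus O}+\sum_i(k^i+g^i).
\]
Then $\|f-f_*\|_{L^1}\le3\eps$.

Given $R$, choose $i\ge R$. Define $\widetilde f$ by replacing $g^i$ with a different function of the same kind and the same mass. Theorem~\ref{thm:cloak}, applied with $f_0=f\mathbf 1_{\Omega\setminus B^i}$, gives $\cC_{\widetilde f}^R=\cC_f^R$.
\end{proof}

\section{Linearization for measurable sources in the plane}\label{sec:plane}

In this section $\Omega\subset\R^2$ is smooth and uniformly convex, $\varphi$ is smooth, and $f$ is a Borel function with $c_0\le f\le C_0$. We write $u=u_{f,\varphi}$ and denote points by $z=(x,y)$. Our goal is to pass from local data to the Dirichlet form of a uniformly elliptic conductivity.

\subsection{Regularity of the forward problem}

We use three known results.

\begin{enumerate}[(R1)]
\item The solution $u$ is Lipschitz on $\overline\Omega$ \cite[Section~4.4]{UZ2} and strictly convex in $\Omega$ \cite[Theorem~2.19]{Figalli}.
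\item By the theorem of De Philippis and Figalli \cite{DF}, $u\in W^{2,1}_{\rm loc}(\Omega)$.
\item At each $z_0\in\partial\Omega$, the vector $\nabla u(z_0):=\nabla_\tau\varphi(z_0)+q_u(z_0)\nu(z_0)$ satisfies
\begin{equation}\label{eq:savin}
0\le u(z)-u(z_0)-\nabla u(z_0)\cdot(z-z_0)\le C|z-z_0|^{7/4},\qquad z\in\overline\Omega,
\end{equation}
where $C$ depends only on $\Omega$, $c_0$, $C_0$, and $\|\varphi\|_{C^3}$.
\end{enumerate}

Statement (R3) follows from Savin's localization theorem \cite[Theorem~3.1]{Savin}. Its hypothesis of quadratic separation holds for $C^3$ data on uniformly convex $C^3$ domains \cite[Proposition~3.2]{Savin}; see also \cite{LS}. The theorem shows that the section of small height $s$ at $z_0$ contains all points of $\overline\Omega$ within distance $cs^{1/2}/|\log s|$ of $z_0$.

Comparing tangent planes on small interior discs, we obtain two consequences of \eqref{eq:savin}. First, $\nabla u\in C^{0,3/4}(\partial\Omega)$. Second, if solutions with the same constants converge uniformly, then their boundary gradients converge.

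\subsection{The partial Legendre transform}

Write $\Omega=\{y\in I,\ x_-(y)<x<x_+(y)\}$, where $I$ is an open interval, and put
\[
\varphi_\pm(y)=\varphi(x_\pm(y),y),\qquad p_\pm(y)=\partial_xu(x_\pm(y),y).
\]
The functions $p_\pm$ are continuous on $\overline I$ and locally $C^{0,3/4}$ in $I$. They agree at the endpoints of $I$, and $p_-<p_+$ in $I$ by strict convexity. Hence
\[
D=\{(p,y):\ y\in I,\ p_-(y)<p<p_+(y)\}
\]
is a Jordan domain. We call its two boundary points over $\partial I$ the \emph{tips}. Note that $D$ depends only on the Cauchy pair $(\varphi,q_u)$.

On the strip $\Sigma=\R\times I$, define
\[
U(p,y)=\max_{x_-(y)\le x\le x_+(y)}\bigl(px-u(x,y)\bigr),
\]
and let $X(p,y)$ be the unique maximizer. Then $U$ is locally Lipschitz, $\partial_pU=X$, and $X$ is continuous on $\overline\Sigma$. We have $X=x_+(y)$ for $p\ge p_+(y)$ and $X=x_-(y)$ for $p\le p_-(y)$. Finally, set
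\[
F(x,y)=\int_{x_-(y)}^xf(s,y)\,ds.
\]

\begin{lemma}[The equation in the strip]\label{lem:strip}
In the sense of distributions on $\Sigma$,
\begin{equation}\label{eq:strip}
\partial_p\bigl[F(X,y)\bigr]+\partial_y^2U=\Psi,
\end{equation}
where $\Psi=0$ in $D$ and $\Psi=p\,x_\pm''(y)-\varphi_\pm''(y)$ where $\pm(p-p_\pm(y))>0$. In particular, $\Psi$ depends only on the Cauchy pair.
\end{lemma}

\begin{proof}
Suppose first that $f$ is smooth on $\overline\Omega$. Then $u\in C^\infty(\overline\Omega)$ and $D^2u>0$ on $\overline\Omega$, by \cite{CNS}. In $D$ we have
\[
\partial_pX=1/u_{xx},\qquad \partial_yU=-u_y,\qquad \partial_y^2U=-f/u_{xx},
\]
where the right-hand sides are evaluated at $(X,y)$. This gives \eqref{eq:strip} in $D$. Outside $\overline D$ we have $U=px_\pm-\varphi_\pm$, and $F(X,y)$ does not depend on $p$. Both $F(X,y)$ and $\partial_yU$ are continuous across the curves $p=p_\pm(y)$, because $\varphi_\pm'=p_\pm x_\pm'+u_y$ there. So these curves make no contribution.

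In general, choose smooth $f^{(i)}\to f$ in $L^1$ with $c_0\le f^{(i)}\le C_0$. By (M4), $U^{(i)}\to U$ uniformly, and hence $X^{(i)}\to X$ pointwise. Moreover,
\[
\int_I\sup_x|F^{(i)}-F|\,dy\le\|f^{(i)}-f\|_{L^1}\to0,
\]
and $F$ is Lipschitz in $x$. Thus $F^{(i)}(X^{(i)},y)\to F(X,y)$ in $L^1_{\rm loc}(\Sigma)$. By (R3), $p_\pm^{(i)}\to p_\pm$, so $\Psi^{(i)}\to\Psi$ in $L^1_{\rm loc}(\Sigma)$. We can now pass to the limit.
\end{proof}

\subsection{The linearized equation}

Define the conductivity
\[
\sigma(p,y)=\diag\bigl(f(X(p,y),y),\,1\bigr),\qquad(p,y)\in D.
\]
It is bounded and uniformly elliptic. Given $h\in C^\infty(\overline\Omega)$ and $t>0$, we attach a superscript $t$ to the objects associated with $u^t=u_{f,\varphi+th}$. We set
\[
w^t=\frac{U-U^t}t,\qquad J^t=\frac{F(X,y)-F(X^t,y)}t .
\]

\begin{proposition}[Linearization]\label{prop:lin}
There is a unique $w\in H^1_{\rm loc}(D)\cap C(\overline D)$ with
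\begin{equation}\label{eq:lin}
\Div(\sigma\nabla w)=0\ \text{ in }D,\qquad w=h(X,y)\ \text{ on }\partial D.
\end{equation}
Extend $w$ by $h(X,y)$ to $\Sigma\setminus D$. As $t\downarrow0$, we have $w^t\to w$ in $L^1_{\rm loc}(\Sigma)$ and $J^t\rightharpoonup\sigma_{11}\partial_pw$ weakly in $L^2_{\rm loc}(D)$.
\end{proposition}

\begin{proof}
Uniqueness follows from the maximum principle.

Let $\rho\le0$ be a multiple of a uniformly convex $C^{1,1}$ defining function of $\Omega$ \cite[Section~2.5]{UZ2}, chosen so that $\rho\pm h$ are convex. By (M2), the measures of $u+t(\rho+h)$ and $u^t+t(\rho-h)$ are at least $f\,dx$. The comparison principle gives
\begin{equation}\label{eq:barrier}
t(h+\rho)\le u^t-u\le t(h-\rho)\quad\text{on }\overline\Omega.
\end{equation}
It follows that $|p_\pm^t-p_\pm|\le Ct$ and that $X^t\to X$ pointwise. Testing the maxima that define $U^t$ and $U$ with $X$ and $X^t$, respectively, we also obtain
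\begin{equation}\label{eq:wbound}
(h+\rho)(X^t,y)\le w^t\le(h-\rho)(X,y)\quad\text{on }\Sigma.
\end{equation}
So $w^t$ is uniformly bounded and tends to $h(X,y)$ outside $D$.

We can write $J^t=a^t\partial_pw^t$, where
\[
a^t=\frac{F(X,y)-F(X^t,y)}{X-X^t}\in[c_0,C_0],
\]
with $a^t=f(X,y)$ where $X^t=X$. A compact subset of $D$ lies in $D^t$ for small $t$. On its interior, Lemma~\ref{lem:strip} gives
\begin{equation}\label{eq:diff}
\partial_p(a^t\partial_pw^t)+\partial_y^2w^t=0.
\end{equation}

We claim that $a^t\to\sigma_{11}$ almost everywhere in $D$. Let $Z\subset\Omega$ be a Borel null set outside which $\partial_xF$ exists and equals $f$. The claimed convergence holds whenever $(X,y)\notin Z$. By (R2), for almost every $y$ the function $\partial_xu(\cdot,y)$ is locally absolutely continuous, and so it maps the null set $\{x:(x,y)\in Z\}$ to a null set. That image is $\{p:(p,y)\in D,\ (X(p,y),y)\in Z\}$. Fubini's theorem proves the claim.

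By \eqref{eq:diff} and Caccioppoli's inequality, $w^t$ is bounded in $H^1_{\rm loc}(D)$. Every sequence $t\to0$ thus has a subsequence along which $w^t$ converges, weakly in $H^1_{\rm loc}(D)$ and almost everywhere, to some $w$. Since $a^t$ converges boundedly almost everywhere, $J^t\rightharpoonup\sigma_{11}\partial_pw$ and $\Div(\sigma\nabla w)=0$. By De Giorgi's theorem, $w$ is continuous in $D$. By \eqref{eq:wbound},
\[
|w-h(X,y)|\le|\rho(X,y)|,
\]
and the right-hand side is continuous and vanishes on $\partial D$. So $w$ solves \eqref{eq:lin}. By uniqueness, the whole family converges.
\end{proof}

\subsection{Equality of Dirichlet forms}

Smooth boundary values on $\partial\Omega$ correspond to functions of $y$ alone on each side of the rough curve $\partial D$. We must check that these suffice. Let $\cZ$ be the space of $\zeta\in C^\infty(\R^2)$ such that $\partial_p\zeta$ has compact support in $D$ and $\zeta$ vanishes for $y$ outside a compact subset of $I$.

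\begin{lemma}[Density]\label{lem:density}
For each $\phi\in H^1(\R^2)$ there are $\zeta_i\in\cZ$ with $\zeta_i\to\phi$ in $H^1(D)$.
\end{lemma}

\begin{proof}
Points have zero capacity in the plane. We may therefore assume that $\phi$ is smooth, has compact support, and vanishes near the tips. After multiplying by a cutoff in $y$ that does not change $\phi|_D$, we may also assume that $\phi=0$ for $y$ outside a compact interval $I'\subset I$.

Let $p_\pm^\eps$ be mollifications of $p_\pm$ at scale $\eps$. On $I'$ we have
\[
|p_\pm^\eps-p_\pm|\le d:=C\eps^{3/4},\qquad|(p_\pm^\eps)'|\le C\eps^{-1/4}.
\]
Choose a smooth function $H$ with $H=0$ on $(-\infty,-3]$ and $H'=1$ on $[-2,\infty)$. Put
\[
\pi(p,y)=p-d\,H\Bigl(\frac{p-p_+^\eps(y)}d\Bigr)+d\,H\Bigl(\frac{p_-^\eps(y)-p}d\Bigr),\qquad \zeta(p,y)=\phi(\pi(p,y),y).
\]
For small $\eps$, the derivative $\partial_p\pi$ vanishes unless $p_-^\eps+2d\le p\le p_+^\eps-2d$. Hence $\zeta\in\cZ$. In $D$, we have $\zeta=\phi$ outside a set of area $O(d)$, and $|\nabla\zeta|\le C\eps^{-1/4}$ everywhere. Therefore
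\[
\|\zeta-\phi\|_{H^1(D)}^2\le C\eps^{3/4}\eps^{-1/2}\to0.\qedhere
\]
\end{proof}

\begin{proposition}[Equal Dirichlet forms]\label{prop:forms}
Let $f_1,f_2$ be as in Theorem~\ref{thm:plane}. Then the solutions $u_j=u_{f_j,\varphi_0}$ have the same domain $D$, and
\[
\mathcal E_j(\phi)=\min\Bigl\{\int_D\sigma_j\nabla v\cdot\nabla v:\ v-\phi\in H_0^1(D)\Bigr\}
\]
satisfies $\mathcal E_1(\phi)=\mathcal E_2(\phi)$ for all $\phi\in H^1(\R^2)$.
\end{proposition}

\begin{proof}
The domains agree by \eqref{eq:local} with $t=0$. By Lemma~\ref{lem:density}, it suffices to consider $\phi=\zeta\in\cZ$.

On the right and left arcs of $\partial D$ we have $\zeta=\zeta_\pm(y)$, with $\zeta_\pm\in C_c^\infty(I)$. The formula $h(x_\pm(y),y)=\zeta_\pm(y)$ defines a smooth function on $\partial\Omega$ that vanishes near its top and bottom points. Extend it smoothly to $\overline\Omega$, and let $w_j$ be the solution of \eqref{eq:lin} for $\sigma_j$. Then $w_j=\zeta$ on $\partial D$.

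Test the equation with the compactly supported functions
\[
(w_j-\zeta-s)_+-(\zeta-w_j-s)_+,\qquad s>0.
\]
This bounds them in $H_0^1(D)$ uniformly in $s$. Letting $s\to0$ gives $w_j-\zeta\in H_0^1(D)$. Hence
\[
\mathcal E_j(\zeta)=\int_D\sigma_j\nabla w_j\cdot\nabla\zeta.
\]

By \eqref{eq:local}, the right-hand side of \eqref{eq:strip} is the same for both sources, at $t=0$ and for all small $t>0$. Subtracting gives
\[
\partial_p(J_1^t-J_2^t)+\partial_y^2(w_1^t-w_2^t)=0\quad\text{in }\Sigma.
\]
Both differences vanish outside $D\cup D^t$, which lies in a fixed bounded set. We may therefore test with $\zeta$ and obtain
\[
\int_D(J_1^t-J_2^t)\,\partial_p\zeta=\int_\Sigma(w_1^t-w_2^t)\,\partial_y^2\zeta.
\]
Since $\partial_p\zeta$ has compact support in $D$, Proposition~\ref{prop:lin} allows us to let $t\to0$. Using $w_1-w_2\in H_0^1(D)$, we find
\[
\int_D\bigl((\sigma_1)_{11}\partial_pw_1-(\sigma_2)_{11}\partial_pw_2\bigr)\partial_p\zeta
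=\int_D(w_1-w_2)\,\partial_y^2\zeta=-\int_D\partial_y(w_1-w_2)\,\partial_y\zeta.
\]
This says that $\mathcal E_1(\zeta)=\mathcal E_2(\zeta)$.
\end{proof}

\section{Proof of the uniqueness theorems}\label{sec:uniq}

We use the following theorem of Astala, Lassas, and P\"aiv\"arinta \cite[Theorem~1]{ALP}. Let $\sigma_1,\sigma_2$ be bounded, measurable, symmetric, uniformly elliptic conductivities on a disc $\mathbb D$, with the same Dirichlet-to-Neumann map. Then there is a quasiconformal homeomorphism $\Phi$ of $\overline{\mathbb D}$ that fixes $\partial\mathbb D$ pointwise and satisfies
\begin{equation}\label{eq:push}
\sigma_2\circ\Phi=\frac{D\Phi\,\sigma_1\,D\Phi^T}{\det D\Phi}\quad\text{almost everywhere}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Choose a disc $\mathbb D\supset\overline D$, and extend $\sigma_1,\sigma_2$ by the identity matrix outside $D$. The minimal $\sigma_j$-energy on $\mathbb D$ for a given boundary value is the minimum of
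\[
\int_{\mathbb D\setminus D}|\nabla\phi|^2+\mathcal E_j(\phi)
\]
over all $\phi\in H^1(\mathbb D)$ with that boundary value. By Proposition~\ref{prop:forms}, the two Dirichlet-to-Neumann maps on $\mathbb D$ agree. Let $\Phi$ be as in \eqref{eq:push}, and extend it by the identity to a quasiconformal map of the plane.

We first show that $\Phi$ fixes the exterior of $D$. By \eqref{eq:push}, $\Phi$ is conformal near every point $z$ for which both $z$ and $\Phi(z)$ lie outside $\overline D$. Consider the set of points of $\R^2\setminus\overline D$ near which $\Phi$ is the identity. It is open and nonempty, and it is relatively closed by the identity theorem. Since $\R^2\setminus\overline D$ is connected, $\Phi$ is the identity on $\R^2\setminus D$. In particular, $\Phi(D)=D$.

Next, the coordinate function $y$ solves $\Div(\sigma_j\nabla y)=0$ in $D$ for both $j$. By \eqref{eq:push}, $y\circ\Phi$ solves the equation for $\sigma_1$. It equals $y$ on $\partial D$, so $y\circ\Phi=y$ by the maximum principle. Write $\Phi=(\Phi^1,y)$. The $(2,2)$ and $(1,2)$ entries of \eqref{eq:push} read
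\[
1=\frac1{\partial_p\Phi^1},\qquad 0=\frac{\partial_y\Phi^1}{\partial_p\Phi^1}.
\]
Hence $\Phi$ is the identity, and $\sigma_1=\sigma_2$ almost everywhere in $D$.

Finally, apply Proposition~\ref{prop:lin} with $h(x,y)=x$. Then $u^t=u+tx$ and $U^t(p,y)=U(p-t,y)$, so $w=X$. Thus $X_1$ and $X_2$ solve the same equation in $D$, with the same continuous boundary values $x_\pm(y)$. It follows that $X_1=X_2$. Since $\partial_pU_j=X_j$ and $U_1=U_2$ outside $D$, we obtain $U_1=U_2$ on $\Sigma$. Inverting the Legendre transform on each horizontal chord gives $u_1=u_2$. Therefore $f_1\,dx=\mu_{u_1}=\mu_{u_2}=f_2\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Fix $h\in C^\infty(\partial\Omega)$. By \cite[Theorem~1.1]{TW}, the solution $u_j^t=u_{f_j,\varphi_0+th}$ belongs to $C^{2,\alpha}(\overline\Omega)$ for every $t\in\R$. Its Hessian is then positive definite on $\overline\Omega$.

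The map
\[
(u,t)\mapsto\bigl(\det D^2u-f_j,\ u|_{\partial\Omega}-\varphi_0-th\bigr)
\]
is a continuous polynomial from $C^{2,\alpha}(\overline\Omega)\times\R$ to $C^{0,\alpha}(\overline\Omega)\times C^{2,\alpha}(\partial\Omega)$. By Schauder theory, its derivative in $u$ at $(u_j^t,t)$ is invertible. The analytic implicit function theorem gives a local analytic branch of solutions. These solutions are convex, so they coincide with the Alexandrov solutions.

Thus $t\mapsto\partial_\nu u_j^t(x)$ is real-analytic on $\R$ for each $x\in\partial\Omega$, and \eqref{eq:local} extends to all $t\in\R$. Since $h$ is arbitrary, $\Lambda_{f_1}^-=\Lambda_{f_2}^-$ on $C^\infty(\partial\Omega)$. By \cite[Theorem~1.2]{UZ2}, nonnegative $L^1$ sources coincide if their boundary slopes agree for the smooth data $\frac t2|x-(x\cdot\omega)\omega|^2$, for all $t>0$ and all unit vectors $\omega$. Hence $f_1=f_2$.
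\end{proof}

\section{Scope and limitations}\label{sec:scope}

\subsection{Between the cloak and the planar theorem}

The cloak is unbounded near the vertices of the simplex and vanishes on an open set. Theorem~\ref{thm:plane} excludes both features. We do not know whether one of the two bounds $f\le C_0$ and $f\ge c_0$ is enough for local uniqueness.

\subsection{Discontinuous sources in higher dimensions}

For $n\ge3$, we do not settle local uniqueness for measurable sources bounded between two positive constants. The proof of Theorem~\ref{thm:plane} relies on the planar Calder\'on theorem for $L^\infty$ conductivities. The proof of Theorem~\ref{thm:holder} relies on Schauder estimates.

\subsection{The integrability exponent}

The exponent $r_n$ comes from the width of the cusps, and we do not claim that it is optimal for $n\ge3$. The $L^1$ norm of the cloak is arbitrarily small. For $r>1$, however, the compactness argument in Proposition~\ref{prop:reduction} gives no bound on its $L^r$ norm. Accordingly, Theorem~\ref{thm:dense} is asserted only in $L^1$.

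\begin{thebibliography}{99}

\bibitem{ALP} K.~Astala, M.~Lassas, and L.~P\"aiv\"arinta, \emph{Calder\'on's inverse problem for anisotropic conductivity in the plane}, Comm. Partial Differential Equations 30 (2005), 207--224.

\bibitem{ALP2} K.~Astala, M.~Lassas, and L.~P\"aiv\"arinta, \emph{The borderlands of invisibility and visibility in Calder\'on's inverse problem}, Anal. PDE 9 (2016), 43--98.

\bibitem{AP} K.~Astala and L.~P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. 163 (2006), 265--299.

\bibitem{CNS} L.~Caffarelli, L.~Nirenberg, and J.~Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations. I. Monge--Amp\`ere equation}, Comm. Pure Appl. Math. 37 (1984), 369--402.

\bibitem{CGS} G.~Carlier, A.~Galichon, and F.~Santambrogio, \emph{From Knothe's transport to Brenier's map and a continuation method for optimal transport}, SIAM J. Math. Anal. 41 (2010), 2554--2576.

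\bibitem{CG} C.~I. C\^arstea and T.~Ghosh, \emph{An inverse source problem for the Monge--Amp\`ere equation from large boundary data}, arXiv:2606.07064 (2026).

\bibitem{CIM} E.~B. Curtis, D.~Ingerman, and J.~A. Morrow, \emph{Circular planar graphs and resistor networks}, Linear Algebra Appl. 283 (1998), 115--150.

\bibitem{DF} G.~De Philippis and A.~Figalli, \emph{$W^{2,1}$ regularity for solutions of the Monge--Amp\`ere equation}, Invent. Math. 192 (2013), 55--69.

\bibitem{Figalli} A.~Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, Z\"urich, 2017.

\bibitem{GLU} A.~Greenleaf, M.~Lassas, and G.~Uhlmann, \emph{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett. 10 (2003), 685--693.

\bibitem{LS} N.~Q. Le and O.~Savin, \emph{Boundary regularity for solutions to the linearized Monge--Amp\`ere equations}, Arch. Ration. Mech. Anal. 210 (2013), 813--836.

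\bibitem{LL} T.~Liimatainen and Y.-H. Lin, \emph{An inverse problem for the Monge--Amp\`ere equation}, arXiv:2510.11572 (2025).

\bibitem{McCann} R.~J. McCann, \emph{Existence and uniqueness of monotone measure-preserving maps}, Duke Math. J. 80 (1995), 309--323.

\bibitem{Mooney} C.~Mooney, \emph{Solutions to the Monge--Amp\`ere equation with polyhedral and Y-shaped singularities}, J. Geom. Anal. 31 (2021), 9509--9526.

\bibitem{OAI} OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, github.com/openai/math (2026).

\bibitem{Savin} O.~Savin, \emph{Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge--Amp\`ere equation}, J. Amer. Math. Soc. 26 (2013), 63--99.

\bibitem{Schulz} F.~Schulz, \emph{Regularity Theory for Quasilinear Elliptic Systems and Monge--Amp\`ere Equations in Two Dimensions}, Lecture Notes in Math. 1445, Springer, 1990.

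\bibitem{TW} N.~S. Trudinger and X.-J. Wang, \emph{Boundary regularity for the Monge--Amp\`ere and affine maximal surface equations}, Ann. of Math. 167 (2008), 993--1028.

\bibitem{UZ1} G.~Uhlmann and P.~Zimmermann, \emph{Inverse problems for the Monge--Amp\`ere equation: linearization and nonlinear recovery}, arXiv:2606.13939 (2026).

\bibitem{UZ2} G.~Uhlmann and P.~Zimmermann, \emph{Recovery of rough sources in the inverse Monge--Amp\`ere problem}, arXiv:2610.17519 (2026).

\bibitem{WZ} L.~Wang and B.~Zhou, \emph{Interior estimates for Monge--Amp\`ere type fourth order equations}, Rev. Mat. Iberoam. 39 (2023), 1895--1923.

\end{thebibliography}

\end{document}
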